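\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\begin{document}
\sloppy
\title{Base Loci, Moishezon Varieties, and\\ Invariance of Plurigenera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Moishezon variety of general type with canonical singularities.
If some line bundle defined near the stable base locus of $K_X$ is ample on
that locus, we show that the minimal model program can be run on $X$, and that
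small deformations of $X$ are of general type, with the same plurigenera. In
dimension three it is enough that the base locus be projective.
\end{abstract}

Siu \cite{siu98} proved that the plurigenera are constant in a smooth
projective family of varieties of general type. Koll\'ar \cite{kdef} later
showed that only the central fiber has to be projective: in a flat proper
family of complex spaces, the fibers close to a projective variety of general
type with canonical singularities are again of general type, with the same
plurigenera. He conjectured that the central fiber need only be
\emph{Moishezon}\footnote{A reduced, irreducible, compact complex space is
Moishezon if it is bimeromorphic to a projective variety. It is then a proper
algebraic space \cite{artin}, and it has projective resolutions. Results on
projective morphisms will be applied on \'etale charts of the target.}
(\cite{kdef}, Comments 1.3; see also \cite{kmoi}, Conjecture 4, where the
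smooth case is attributed to Sundararaman). A small deformation of a Moishezon
manifold can fail to be bimeromorphic to any K\"ahler manifold. The question is
therefore not reached by the theorem of Li, P\u{a}un, Wang and Zhou \cite{lpwz}
on K\"ahler families, nor by that of Rao and Tsai \cite{rt}, in which the
nearby fibers are assumed to be Moishezon.

We prove the conjecture here under a hypothesis which involves only an
arbitrarily small neighborhood of the stable base locus of the canonical class.
For threefolds, the hypothesis says just that this locus, a set of dimension at
most two, is projective. It holds for all projective varieties, and also for
some manifolds which have no non-constant map to projective space. We do
\emph{not} prove the conjecture without it.

The plan of carrying a minimal model program from the central fiber to the
family is taken from Koll\'ar \cite{kdef}, and goes back to Koll\'ar and Mori
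\cite{km} in dimension three. Our contribution is to construct that program, and
to show that it stops, on a variety which is not projective.\footnote{For
algebraic spaces which are projective over a base, a relative minimal model
program was constructed by Villalobos-Paz \cite{vp}. No such base is available
here.} The results we borrow are stated as they are needed.

\bigskip

We shall work with the following spaces.

\begin{definition}\label{gt}
A \emph{variety of general type} will mean a normal Moishezon variety $X$ with
canonical singularities whose canonical class $K=K_X$ is big. Its \emph{base
locus} $B=B(X)$ is the set of common zeroes of all sections of all positive
Cartier multiples of $K$, with its reduced structure.
\end{definition}

\begin{definition}
A \emph{local polarization} of $X$ is a holomorphic $\QQ$-line bundle $H$,
defined on a Euclidean open neighborhood $U$ of $B$, whose restriction to $B$ is
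ample.
\end{definition}

A curve on which $K$ is negative must lie in $B$, so a local polarization
assigns a positive degree to every such curve.

For a simple non-projective example, take the manifolds of Bonavero
\cite{bon}. Let $n\geq 4$, and start with a smooth hypersurface of degree $2n-1$
in $\PP^{n+1}$ containing a line with normal bundle $\OO(-1)^{n-1}$. Blow up the
line, and contract the exceptional $\PP^1\times\PP^{n-2}$ onto its second
factor. On the resulting manifold $X$, we have $B=\PP^{n-2}$, and $K$ has degree
$3-n$ on the lines of $B$. Thus $-K$ is a local polarization. But
$\operatorname{Pic}X\cong\ZZ$, and a generator has degrees of both signs on
curves, so every holomorphic map from $X$ to a projective space is constant.

Let us now fix a variety of general type $X$, of dimension $n$. Choose $m$ so
that $mK$ is Cartier and the base ideal $\bb$ of $|mK|$ has zero set $B$. Choose
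also a log resolution $\mu:Y\to X$ of $\bb$, with $Y$ projective, and write
\[
\mu^*(mK)=M+F,\qquad K_Y=\mu^*K+R .
\]
Here $\bb\,\OO_Y=\OO_Y(-F)$, the system $|M|$ is free, and $R$ is an effective
exceptional $\QQ$-divisor.

We will use three theorems of Ambro \cite{ambro} and Fujino (\cite{fujino},
\S\S 5.6, 6.5, 6.6), in the following special form. Let $T$ be a reduced divisor
on $Y$, and let $\Theta$ be a $\QQ$-divisor having no component in common with
$T$, such that $T\cup\operatorname{Supp}\Theta$ has simple normal crossings. Let
$f:T\to V$ be a morphism to a projective scheme.
\begin{itemize}
\item[(a)] \emph{Vanishing.} If the coefficients of $\Theta$ lie in $[0,1]$,
and if $P$ is a line bundle on $T$ such that $P-K_T-\Theta|_T$ is
$\QQ$-linearly equivalent to the pull-back of an ample class, then
$H^1(V,f_*P)=0$.
\end{itemize}
For the other two, allow $\Theta$ to have any coefficients different from $1$.
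Assume that $K_T+\Theta|_T\sim_\QQ f^*\omega$ for a $\QQ$-line bundle $\omega$ on
$V$, and that pulling back functions identifies the ideal of a closed subscheme
$V_\infty\subset V$ with $f_*\OO_T(-\fl{\Theta})$. One then calls $(V,\omega)$
a \emph{quasi-log scheme}.
\begin{itemize}
\item[(b)] \emph{Rationality.} Let $H$ be an ample line bundle on $V$, and let
$t>0$ be real. If $H+t\omega$ is nef but not ample on $V$, and is ample on
$V_\infty$, then $t$ is rational.
\item[(c)] \emph{Freeness.} Let $L$ be a nef line bundle on $V$ such that
$aL-\omega$ is ample for some $a>0$. If $aL|_{V_\infty}$ is globally generated
for all large integers $a$, then so is $aL$.
\end{itemize}

The base locus may be arbitrarily singular. However, its infinitesimal
neighborhoods can be built up in layers to which these theorems apply.

\begin{lemma}\label{free}
Let $H$ be a local polarization of $X$, and suppose that $K$ is not nef. Then
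\[
s=\sup\{\,t\geq 0 \mid (H+tK)|_B \text{ is ample}\,\}
\]
is a positive rational number. If $L=H+sK$, then on every closed complex
subspace of $X$ supported on $B$, some positive multiple of $L$ is globally
generated.
\end{lemma}

\begin{proof}
Since $B$ contains a $K$-negative curve, we have $0<s<\infty$. The real class
$L$ is nef, but not ample, on $B$.

For rational $c\geq0$, set
\[
\Delta_c=cF-R,\qquad J_c=\mu_*\OO_Y(-\fl{\Delta_c}),\qquad \omega_c=(1+cm)K .
\]
As $R$ is exceptional, $J_c$ is an ideal sheaf. It defines a subspace $B_c$
whose support is the image of those components of $\Delta_c$ which have
coefficient at least $1$. This support is contained in $B$, so $H$ is ample on
$B_c$, and $B_c$ is a projective scheme. Moreover $B_0=\emptyset$. For any given
$k$, the ideal $J_c$ lies in the integral closure of $\bb^k$ once $c$ is large.
Every subspace supported on $B$ is therefore contained in some $B_c$.

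Choose a general effective $\QQ$-divisor $M_c\sim_\QQ cM$ with coefficients less
than $1$. Then
\begin{equation}\label{crep}
K_Y+\Delta_c+M_c\sim_\QQ\mu^*\omega_c .
\end{equation}
Since $M$ is nef, the relative Kawamata--Viehweg theorem gives
\begin{equation}\label{locvan}
R^1\mu_*\OO_Y(-\fl{\Delta_c})=0 .
\end{equation}

Call $c>0$ \emph{critical} if some component of $F$ has an integer coefficient
in $\Delta_c$. The critical values are rational and discrete, and $B_c$ can
change only at these values. Let $c$ be critical, and let $c'$ be the preceding
critical value, or $0$ if there is none. Let $T$ be the sum of the components of
$F$ whose coefficients in $\Delta_c$ are integers, and let $S\leq T$ be the sum
of those whose coefficient is exactly $1$. Then
$\fl{\Delta_{c'}}=\fl{\Delta_c}-T$. The ideal
$I=\mu_*\OO_Y(S-\fl{\Delta_c})$ satisfies $J_c\subset I\subset J_{c'}$, and
(\ref{locvan}) yields
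\begin{equation}\label{layers}
J_{c'}/J_c=\mu_*\OO_T(T-\fl{\Delta_c}),\qquad
I/J_c=\mu_*\OO_S(S-\fl{\Delta_c}).
\end{equation}
The subscheme $V_\infty\subset B_c$ defined by $I$ has the same support as
$B_{c'}$, namely the image of the components of $\Delta_c$ with coefficient
greater than $1$. If $S=0$, then $V_\infty=B_c$. If $S\neq0$, then
(\ref{crep}) and (\ref{layers}) say that the map $S\to B_c$ and the divisor
$\Theta=\Delta_c+M_c-S$ make $(B_c,\omega_c)$ a quasi-log scheme, with this
$V_\infty$.

Consider the first critical value $c$ for which $L$ is not ample on $B_c$. Then
$L$ is ample on $B_{c'}$, and hence on $V_\infty$. In particular $S\neq0$, and
(b), applied to a Cartier multiple of $H$, shows that $s$ is rational.

Now let $L'$ be a positive multiple of $L$ which is a line bundle. We show, by
induction on the critical value $c$, that $aL'|_{B_c}$ is globally generated for
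all large $a$. For large $a$, the class $aL'-\omega_c$ is a positive multiple of
$H+tK$ with $0<t<s$, and so is ample on $B$. By (\ref{crep}) and adjunction,
\[
(T-\fl{\Delta_c}+a\mu^*L')|_T\sim_\QQ
K_T+(\{\Delta_c\}+M_c)|_T+\mu^*(aL'-\omega_c)|_T ,
\]
where $\{\Delta_c\}$ is the fractional part. Hence (a) and (\ref{layers}) give
\[
H^1\big(B,(J_{c'}/J_c)\otimes\OO(aL')\big)=0 .
\]
All sections of $aL'$ on $B_{c'}$ therefore lift to $B_c$. By the inductive
hypothesis, the lifts have no common zero on the support of $B_{c'}$, so they
generate $aL'|_{V_\infty}$. This completes the step if $S=0$, and (c) completes
it otherwise.
\end{proof}

To pass from these sections to a contraction of $X$, we use a theorem of Fujiki
(\cite{fujiki}, Theorem 2), whose algebraic version is due to Artin
\cite{artin}. Let $D$ be an effective Cartier divisor on a complex space
$\hat X$, and let $f:D\to Q$ be proper and surjective. Suppose that $\OO_D(-D)$
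is $f$-ample, and that $R^1f_*\OO_D(-jD)=0$ for all $j\geq1$. Then there are a
complex space $X'\supset Q$ and a proper map $\hat X\to X'$ which restricts to
$f$ on $D$, and which maps $\hat X-D$ isomorphically onto $X'-Q$.

\begin{proposition}\label{contract}
In the situation of Lemma \ref{free}, there is a bimeromorphic morphism
$\varphi:X\to\bar X$ onto a normal Moishezon variety with the following
properties:
\begin{itemize}
\item $\varphi$ maps $X-B$ isomorphically onto $\bar X-\varphi(B)$, but is not
an isomorphism;
\item $-K$ is $\varphi$-ample, and $R^1\varphi_*\OO_X=0$; and
\item $L=\varphi^*\bar L$, where $\bar L$ is a $\QQ$-line bundle on
$\varphi(U)$ which is ample on $\varphi(B)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\pi:\hat X\to X$ be the blow-up of $\bb$, and let $E$ be the Cartier
divisor defined by $\bb\,\OO_{\hat X}$. We may regard $\hat X\subset
X\times\PP^N$ as the graph of the map given by $|mK|$, and then
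\begin{equation}\label{conormal}
\OO(-E)=\pi^*\OO(-mK)\otimes\OO_{\PP^N}(1).
\end{equation}
By Lemma \ref{free}, for each $k\geq1$ a multiple of $L$ defines a map from the
subspace cut out by $\bb^k$ to a projective space. Composing with $\pi$, we
obtain a map $f_k:kE\to Q_k$ onto a projective scheme. On a subset of $B$ which
is sent to a point, $L$ is numerically trivial, so $-K\equiv H/s$ is ample
there. It follows from (\ref{conormal}) that $\OO(-E)$ is $f_k$-ample.

The restrictions $f_k|_E$ are all defined by free linear systems of multiples of
$\pi^*L$, so they all have the same Stein factorization. By Serre's vanishing
theorem, we can therefore choose $k$ so that
\[
R^1f_{k*}\OO_E(-iE)=0\qquad\text{for all } i\geq k .
\]
For $j\geq1$, the sheaf $\OO_{kE}(-jkE)$ has a filtration whose quotients are of
the form $\OO_E(-iE)$ with $i\geq k$. Fujiki's theorem thus applies to $D=kE$,
and produces a map $\hat X\to X'$. This map is constant on the fibers of $\pi$,
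and $\pi_*\OO_{\hat X}=\OO_X$, so it factors through $X$. Let
$X\stackrel{\varphi}{\to}\bar X\to X'$ be the Stein factorization.

The curves contracted by $\varphi$ are exactly the curves in $B$ on which $L$
has degree zero. Such curves exist, because $L|_B$ is semi-ample but not ample.
We have seen that $-K$ is ample on the fibers, and the relative
Kawamata--Viehweg theorem then gives $R^1\varphi_*\OO_X=0$.

By the exponential sequence, the stalk of $R^1\varphi_*\OO_X^*$ at a point $z$
now injects into $H^2(\varphi^{-1}(z),\ZZ)$. The multiple of $L$ which defines
$f_k$ is trivial on each reduced fiber. It is therefore trivial near each fiber,
and so descends to $\varphi(U)$. Finally, $\varphi(B)$ is finite over $Q_k$, and
$\bar L|_{\varphi(B)}$ is numerically a positive multiple of the pull-back of
the hyperplane class. Hence it is ample.
\end{proof}

By Birkar, Cascini, Hacon and McKernan (\cite{bchm}, Theorem 1.2), the algebra
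$\bigoplus_k\varphi_*\OO_X(kK)$ is finitely generated. Its Proj is the
\emph{relative canonical model} $\varphi^+:X^+\to\bar X$. The class $K_{X^+}$ is
$\varphi^+$-ample, and $X\dashrightarrow X^+$ extracts no divisors. On a common
resolution, the pull-back of $K_X$ exceeds that of $K_{X^+}$ by an effective
divisor which is exceptional over $X^+$. Thus $X^+$ is a variety of general type
with the same pluricanonical forms as $X$. Since nothing has changed outside
$B$, its base locus lies in $(\varphi^+)^{-1}(\varphi(B))$. On the latter set,
\[
(\varphi^+)^*\bar L+\epsilon K_{X^+}
\]
is ample for all small rational $\epsilon>0$. So $X^+$ has a local polarization,
and the construction can be repeated.

We organize the repetition as a minimal model program with scaling, in the
manner of \cite{bchm}. Replace $H$ by a multiple, so that it is a line bundle.
We then obtain a sequence
\begin{equation}\label{mmp}
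X=X^0\dashrightarrow X^1\dashrightarrow X^2\dashrightarrow\cdots ,
\end{equation}
in which $X^{i+1}$ is the relative canonical model of a contraction
$\varphi_i:X^i\to\bar X^i$, and which continues as long as $K_i=K_{X^i}$ is not
nef. All these spaces contain $X-B$ as an open subset. Let $U^i\subset X^i$ be
the complement of $X-U$, and let $H_i$ be the strict transform of $H$, a
reflexive sheaf of rank one on $U^i$. At the $i$-th step we use the local
polarization $H_i+(s_{i-1}+\epsilon)K_i$, where $s_{-1}=0$. Lemma \ref{free} and
Proposition \ref{contract} give a rational number $s_i>s_{i-1}$, and
\begin{equation}\label{wall}
H_i+s_iK_i=\varphi_i^*\bar L_i,\qquad
H_{i+1}+s_iK_{i+1}=(\varphi_i^+)^*\bar L_i .
\end{equation}
The second equation follows from the first, since no divisor is extracted. It
shows that $H_{i+1}$ is $\QQ$-Cartier, and that
$H_{i+1}+(s_i+\epsilon)K_{i+1}$ is indeed a local polarization.

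The usual proof of termination rests on the finiteness of models of a projective
variety, and does not apply to a bundle which exists only on $U$. We shall
instead confine the numbers $s_i$ to a finite set. The first step adapts an
argument which Han, Qi and Zhuang \cite{hqz} gave in the projective case.

\begin{lemma}\label{index}
There is an integer $r>0$ such that $rK_i$ and $rH_i$ are Cartier for all $i$.
\end{lemma}

\begin{proof}
If $D\sim_\QQ K$ is effective, then $\mu^*D$ has a fixed degree $d$ in a given
projective embedding of $Y$. Its multiplicities are at most $d$, so
$(Y,\frac1d\mu^*D)$ is log canonical. Since $R\geq0$, so is $(X,\frac1dD)$. Now
every effective $D_i\sim_\QQ K_i$ is the transform of such a $D$, and
$K+\frac1dD$ is a positive multiple of $K$. The steps (\ref{mmp}) therefore do
not decrease the discrepancies of this pair, and $(X^i,\frac1dD_i)$ is log
canonical as well.

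Let $v$ be a real valuation centered at a closed point $x\in X^i$, with finite
log discrepancy $A(v)$. By what we have just seen, a non-zero section $u$ of a
Cartier multiple $kK_i$ satisfies $v(u)\leq kdA(v)$. Consequently
\[
h^0(X,kK)=h^0(X^i,kK_i)\leq
\dim\big(\OO_x/\{f\mid v(f)>kdA(v)\}\big).
\]
Dividing by $k^n/n!$ and letting $k\to\infty$, we find that
\[
A(v)^n\vol(v)\geq d^{-n}\vol(K)>0 .
\]
The infimum of the left-hand side over all $v$ is by definition the local volume
$\widehat{\vol}(x,X^i)$. Xu and Zhuang (\cite{xz}, Corollary 1.4) have shown
that the fundamental group of the smooth locus of a log terminal germ has order
at most $n^n/\widehat{\vol}$. If a $\QQ$-Cartier reflexive sheaf of rank one has
index $e$ at $x$, then its index-one cover is a connected unramified cover of
degree $e$ of that smooth locus. Hence $e\leq(nd)^n/\vol(K)$, and this bound
depends neither on $x$ nor on $i$.
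\end{proof}

The other ingredient is Kawamata's bound on lengths \cite{kaw}. If an
$n$-dimensional klt pair has a projective morphism which is not finite, and for
which its log canonical class is relatively anti-ample, then that class has
degree at least $-2n$ on some contracted curve.

\begin{proposition}\label{stop}
If $X$ admits a local polarization, then the sequence {\rm (\ref{mmp})} is
finite. It thus ends with a variety $X^k$ whose canonical class is nef.
\end{proposition}

\begin{proof}
Since $\mu^*K$ is big, there are an integer $\sigma>0$ and an effective divisor
$G$ on $Y$ such that $P=\sigma\mu^*K-G$ is ample. Multiplying $\sigma$ and $G$
by a large integer, we may assume that $P-\mu^*H$ is nef on $\mu^{-1}(B)$. Choose
a rational $\kappa>0$ such that $(Y,\kappa G)$ is klt. These choices are made
once and for all.

Now consider the $i$-th step. Let $Z$ be a smooth projective variety which
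birationally dominates $Y,X^0,\ldots,X^i$, with maps $q_j:Z\to X^j$. Put $p=q_0$
and $q=q_i$, and let $P_Z$ and $G_Z$ be the pull-backs of $P$ and $G$. For
$j<i$, the divisor $\Gamma_j=q_j^*K_j-q_{j+1}^*K_{j+1}$ is effective and
$q$-exceptional, and lies over $B$. The same is then true of
\[
\Gamma=\sum_{j<i}\Gamma_j\qquad\text{and}\qquad\Lambda=\sum_{j<i}s_j\Gamma_j .
\]
We have $p^*K=q^*K_i+\Gamma$, while (\ref{wall}) gives $p^*H=q^*H_i-\Lambda$ on
$p^{-1}(U)$. Define a $\QQ$-divisor on the whole of $Z$ by
\[
N=P_Z+s_i\,q^*K_i+\Lambda .
\]

We claim that $N$ is nef over $\bar X^i$. Let $C\subset Z$ be a curve which maps
to a point of $\bar X^i$. If this point is in $X-B$, then
$N\cdot C=P_Z\cdot C\geq0$. Otherwise $C\subset p^{-1}(B)$. On $p^{-1}(U)$ we
have
\[
N=P_Z-p^*H+q^*\varphi_i^*\bar L_i ,
\]
so in this case $N\cdot C=(P_Z-p^*H)\cdot C\geq0$. This proves the claim.

Define $\Theta$ by $K_Z+\Theta=p^*K+\kappa G_Z$. Then $(Z,\Theta)$ is the
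crepant pull-back of $(Y,\kappa G-R)$, and so is sub-klt. It remains sub-klt if
we replace $\Theta$ by the smaller divisor
$\Theta'=\Theta-(1+\kappa\sigma)\Gamma-\kappa\Lambda$. Every divisor on $X^i$ is
also a divisor on $X$, so $q_*\Theta'$ is effective. Substituting the
definitions gives
\[
K_Z+\Theta'+\kappa N=\lambda\,q^*K_i,\qquad\text{where }\
\lambda=1+\kappa\sigma+\kappa s_i .
\]
Restrict to an affine \'etale chart of $\bar X^i$ over which $\varphi_i$ is not
finite. Over this chart $N$ is nef, and it is big because $Z\to\bar X^i$ is
birational. Writing $N$ as an ample divisor plus a very small effective one, we
find an effective $N'\sim_\QQ N$ such that $(Z,\Theta'+\kappa N')$ is sub-klt.
Then $\Delta=q_*(\Theta'+\kappa N')$ is effective, the pair $(X^i,\Delta)$ is
klt over the chart, and $K_i+\Delta\sim_\QQ\lambda K_i$.

Kawamata's bound now provides a curve $C$, contracted by $\varphi_i$, with
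\[
0<-\lambda K_i\cdot C\leq2n .
\]
By Lemma \ref{index}, $b=-rK_i\cdot C$ is a positive integer, and we have just
shown that $\lambda b\leq2nr$. Hence
\[
b\leq2nr\qquad\text{and}\qquad s_i\leq2nr/\kappa .
\]
On the other hand $(H_i+s_iK_i)\cdot C=0$, so that $bs_i=rH_i\cdot C$ is an
integer. The positive numbers $s_i$ are thus bounded and have bounded
denominators. As they increase strictly with $i$, there are only finitely many
of them.
\end{proof}

We turn to deformations. Let $\DD$ denote a disc about $0\in\mathbb{C}$, which
we shrink whenever necessary. If the central fiber of a flat proper morphism
$\XX\to\DD$ has canonical singularities, then $K_\XX$ is $\QQ$-Cartier, and the
nearby fibers have canonical singularities as well (\cite{nak}, VI.5.2;
\cite{kdef}, Lemma 10). The next lemma is stated by Koll\'ar for projective
$X$. We recall his argument, since it is important here that it uses only the
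projectivity of $\varphi$.

\begin{lemma}{\rm \cite{kdef}.}\label{deform}
Let $\XX\to\DD$ be flat and proper, with central fiber a variety of general type
$X$. Let $\varphi:X\to\bar X$ be a bimeromorphic morphism onto a normal variety,
with $R^1\varphi_*\OO_X=0$. Then $\XX$ is fiberwise bimeromorphic to a flat
proper family with central fiber $\bar X$. If $-K$ is $\varphi$-ample, then
$\XX$ is also fiberwise bimeromorphic to a flat proper family whose central
fiber is the relative canonical model $X^+$.
\end{lemma}

\begin{proof}
Since $\varphi_*\OO_X=\OO_{\bar X}$ and $R^1\varphi_*\OO_X=0$, the map $\varphi$
extends to a morphism $\Phi:\XX\to\bar\XX$, where $\bar\XX\to\DD$ is flat with
central fiber $\bar X$ (\cite{km}, 11.4).

If $-K$ is $\varphi$-ample, then $-K_\XX$ is $\Phi$-ample, so $\Phi$ is
projective. Nakayama's extension theorem for projective bimeromorphic morphisms
(\cite{nak}, VI.3.8, applied as in \cite{kdef}, Paragraph 8) then says that the
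restriction maps
\[
\Phi_*\OO_\XX(kK_\XX)\to\varphi_*\OO_X(kK),\qquad k\geq0,
\]
are surjective. The kernel consists of the multiples of the coordinate on $\DD$.
The relative canonical algebra of $\Phi$ is therefore flat over $\DD$, and its
central fiber is the relative canonical algebra of $\varphi$. The subalgebra in
sufficiently divisible degrees is then finitely generated near $\bar X$
(\cite{kdef}, Lemma 11), and its Proj is a flat family $\XX^+$ with central
fiber $X^+$.

The fibers of all three families are normal and connected. The maps
$\XX\to\bar\XX\leftarrow\XX^+$ are isomorphisms over a neighborhood of a general
point of $\bar X$, and this neighborhood meets every nearby fiber. So both maps
are fiberwise bimeromorphic.
\end{proof}

A line bundle on $B$ does not in general extend to a neighborhood. In low
dimensions, however, the obstruction vanishes.

\begin{proposition}\label{low}
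Let $X$ be a variety of general type. If $\dim B\leq1$, or if $\dim X=3$ and $B$
is projective, then $X$ admits a local polarization.
\end{proposition}

\begin{proof}
For a compact subset $T$ of a complex space, write $H^2\langle T\rangle$ for the
direct limit of the groups $H^2(U,\OO)$ over the neighborhoods $U$ of $T$. This
vanishes if $T$ is analytic of dimension at most one. Indeed, $T$ is then covered
by two Stein open subsets. By Siu's theorem \cite{siu76}, these subsets and their
intersection have fundamental systems of Stein neighborhoods, and the
Mayer--Vietoris sequence applies.

We next find a compact analytic set $\Sigma\supset B$ in $X$ such that
\[
\dim(\Sigma-B)\leq1\qquad\text{and}\qquad H^2\langle\Sigma\rangle=0 .
\]
If $\dim B\leq1$, take $\Sigma=B$. If $\dim X=3$, let $W$ be the canonical model
of $X$. A divisor contracted by $X\dashrightarrow W$ either has positive
discrepancy over $W$, and then lies in $B$, or has discrepancy zero. By
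\cite{bchm}, Corollary 1.4.3, there is a crepant birational morphism $W'\to W$
which extracts exactly the divisors of the second kind. Let $X-\Sigma\cong W'-T$
be the largest open sets identified by $X\dashrightarrow W'$. Every divisor of
$W'$ appears on $X$, so $\dim T\leq1$. Every divisor in $\Sigma$ lies in $B$, by
the choice of $W'$. Also $B\subset\Sigma$, because $K_{W'}$ is semi-ample. On a
common resolution, $\Sigma$ and $T$ have the same inverse image. Since $X$ and
$W'$ have rational singularities, it follows that
$H^2\langle\Sigma\rangle\cong H^2\langle T\rangle=0$.

In both cases $B$ is projective. The Chern class of an ample line bundle on $B$
extends to $\Sigma$, since $H^3(\Sigma,B;\ZZ)=0$ for reasons of dimension. It
then extends to a neighborhood $U$ of $\Sigma$. After shrinking $U$, its image in
$H^2(U,\OO)$ is zero, so it is the Chern class of a holomorphic line bundle $H$
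on $U$. As ampleness on $B$ is a numerical condition, $H$ is a local
polarization.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{main}
Let $g:\XX\to\DD$ be a flat proper morphism of complex spaces whose central fiber
$X$ is a Moishezon variety of general type with canonical singularities. Suppose
that some line bundle on a neighborhood of $B(X)$ in $X$ is ample on $B(X)$. This
is automatic if $\dim B(X)\leq1$, and also if $\dim X=3$ and $B(X)$ is
projective.

Then, over a smaller disc, $g$ is fiberwise bimeromorphic to a flat projective
family of canonical models. In particular $g$ is a Moishezon morphism, every
fiber $X_t$ is a Moishezon variety of general type, and the plurigenera satisfy
\[
P_j(X_t)=P_j(X)\qquad\text{for all } j\geq1 .
\]
\end{theorem}

\begin{proof}
The two special cases are covered by Proposition \ref{low}. By Proposition
\ref{stop}, finitely many steps (\ref{mmp}) lead from $X$ to a variety $X^k$ with
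nef and big canonical class. By Proposition \ref{contract}, the second part of
Lemma \ref{deform} applies to each step. Thus $\XX$ is fiberwise bimeromorphic to
a flat proper family with central fiber $X^k$.

The canonical ring of $X^k$ is finitely generated \cite{bchm}, and a nef and big
divisor with finitely generated section ring is semi-ample (\cite{laz}, Theorem
2.3.15, applied on a projective resolution). So there is a bimeromorphic morphism
$\psi:X^k\to W$ onto the canonical model. Both spaces have rational
singularities, and hence $R^1\psi_*\OO=0$. The first part of Lemma \ref{deform}
now gives a flat proper family $\WW\to\DD$, fiberwise bimeromorphic to $\XX$,
whose central fiber is $W$.

The class $K_\WW$ is $\QQ$-Cartier and is ample on $W$. It is therefore
relatively ample, so $\WW\to\DD$ is a projective family of canonical models. Its
plurigenera are constant by \cite{kdef}, Theorem 1. Since plurigenera are
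bimeromorphic invariants, the same holds for $g$.
\end{proof}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The hypothesis of Theorem \ref{main} concerns the central fiber alone. The
bundle $H$ need not extend to the rest of $X$, and it need not deform with $X$,
even to first order.

\item If $X\dashrightarrow W$ happens to be a morphism, then the last two
paragraphs of the proof apply directly, and no local polarization is needed. A
counterexample to Koll\'ar's conjecture with a canonical threefold as central
fiber would thus have to have both a map to the canonical model which is not a
morphism, and a two-dimensional base locus which is not projective.

\item No local polarization can exist if $B$ contains a non-zero effective curve
which is homologous to zero in $B$, as happens in Hironaka's examples. The
construction of the contractions then breaks down at its first step, and we do
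not know whether the conjecture holds in that generality.
\end{itemize}

\end{document}
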